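\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A spinor proof of the spectral PMT]{A short spinor proof of the spectral
positive mass theorem for 3-manifolds with toroidal infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the spectral positive mass theorem of Chai, Chen and
Pyo, including its equality case. It rests on one integral identity for the
Dirac operator shifted by a constant.
\end{abstract}

\maketitle

\section{Introduction}

A positive mass theorem turns a lower bound for the scalar curvature into a sign
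for an invariant read off at infinity. The first such theorems concern
asymptotically flat manifolds \cite{SY,Wit}; for hyperbolic asymptotics, see
\cite{MinOo,Wang,CH}. Here the model is the cusp
\[
 b=r^{-2}dr^2+r^2g_{\T^2}=dt^2+e^{2t}g_{\T^2},\qquad t=\log r,
\]
over a flat torus, for which positivity of mass is treated in \cite{CGNP,AHK}.
Chai, Chen and Pyo \cite{CCP} recently replaced the scalar curvature by the
\emph{spectral scalar curvature} $-\gamma u^{-1}\Delta u+\frac12R_g$, and the
mean curvature $H=\Div_\Sigma\nu$ of a surface $\Sigma$ by the \emph{spectral
mean curvature} $H+\gamma u^{-1}u_\nu$. Their setting is as follows.

\begin{definition}\label{def}
Let $0<\gamma<2$, $a=\frac1{2-\gamma}$ and $\kappa=\frac{6-2\gamma}{2-\gamma}$.
On $M=[r_*,\infty)\times\T^2$, $r_*>0$, consider a smooth metric $g$ and a
positive $C^2$ function $u$ with
\begin{gather}
 g=b+r^{2-\kappa}m+Q,\qquad |Q|_b+|\nabla^bQ|_b=o(r^{-\kappa}),\label{g}\\
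 u=r^a\big(1+r^{-\kappa}\zeta+o(r^{-\kappa})\big),\label{u}
\end{gather}
for a symmetric $2$-tensor $m$ and a function $\zeta$ on $\T^2$. The spectral
mass of $(M,g,u)$ is
\[
 E=4a\kappa\int_{\T^2}\big(\tfrac12\tr_{g_{\T^2}}m+\gamma\zeta\big)\,dA_{g_{\T^2}}.
\]
\end{definition}

The decay of $\nabla^2Q$ and the integrability condition imposed in \cite{CCP}
will not be needed. We assume nothing about derivatives of the remainder in
\eqref{u}.

\begin{theorem}[{\cite[Theorem 1.5]{CCP}}]\label{main}
Let $(M,g,u)$ be as in Definition \ref{def}, and let $\nu$ be the outward unit
normal of $\partial M$. Suppose that
\begin{align}
 -\gamma u^{-1}\Delta u+\tfrac12R_g&\ge-\tfrac{(3-\gamma)(4-\gamma)}{(2-\gamma)^2}
 &&\text{in }M,\label{R}\\
 H+\gamma u^{-1}u_\nu&\ge-\tfrac{4-\gamma}{2-\gamma}&&\text{on }\partial M.\label{H}
\end{align}
Then $E\ge0$. Equality holds exactly when, for some $r_0>0$, there is an isometry
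from $(M,g)$ to $([r_0,\infty)\times\T^2,b)$ which carries $u$ to $r^a$.
\end{theorem}

The proof in \cite{CCP}, the only earlier one we know, adapts \cite{AHK}. It
solves the nonlinear spacetime harmonic equation on an exhaustion of $M$, and
combines the level set inequality of \cite{HKK} with a Kato inequality. Barriers
and uniform gradient estimates are then needed to pass to the limit. None of
these steps occurs below. We use one linear operator, which does not depend on
$u$, and complete two squares. The spinors that we insert are given by an explicit
formula outside a compact set, so no solution has to be estimated at infinity.
The two substantial facts quoted are the Lichnerowicz formula and boundary
regularity for the Dirac operator.

The method is Witten's \cite{Wit}, in the hyperbolic form of
\cite{MinOo,Wang,CH}. It is known to apply to a toroidal infinity when the spin
structure is compatible with the end \cite{CMT}, and this can always be arranged
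on the product $M$. For the shifted Dirac operator with the local (MIT bag)
boundary condition, see \cite{HMR}. Spinors have been used under weighted or
spectral curvature bounds on asymptotically flat manifolds \cite{BO,XWang}, on
bands \cite{HKKZ}, and on asymptotically anti-de Sitter spacetimes \cite{WZ}.
Condition \eqref{R} is the curvature condition of Brendle and Hung
\cite[Theorem 1.2]{BH} with weight $u^\gamma$ and real dimension parameter
$\kappa$. This suggests shifting the Dirac operator by $\kappa/2$ instead of the
usual $3/2$. Our contribution is the resulting identity, Proposition
\ref{identity}, and its use for both parts of the theorem.

\begin{remark}
The dimension plays no role in the argument. For $[r_*,\infty)\times\T^{n-1}$,
put $\kappa=n+\gamma a$, take $-\frac12\kappa(\kappa-1)$ and $-(\kappa-1)$ as the
lower bounds in \eqref{R} and \eqref{H}, and use $n$ anticommuting Hermitian
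involutions in place of the Pauli matrices. Wherever $3$ and $2$ occur as the
dimensions of $M$ and the torus, they become $n$ and $n-1$. This gives the
higher dimensional statement asked for in \cite{CCP}.
\end{remark}

Section \ref{sec identity} contains the integral identity. Section
\ref{sec rigidity} shows that its two squares vanish only on the cusp. Theorem
\ref{main} is deduced in Section \ref{sec pmt}.

\section{The Dirac operator and an integral identity}\label{sec identity}

Put $\lambda=\gamma a>0$ and $\tau=a^{-1}\log u$. Then
$\kappa=2+2a=3+\lambda$, and
\begin{equation}\label{tau}
 \gamma u^{-1}\nabla u=\lambda\nabla\tau,\qquad
 \gamma u^{-1}\Delta u=\lambda\Delta\tau+\tfrac12\lambda(\lambda+1)|\nabla\tau|^2 .
\end{equation}
The right hand sides of \eqref{R} and \eqref{H} equal $-\frac12\kappa(\kappa-1)$
and $-(\kappa-1)$. We write $T_\rho=\{r=\rho\}$, $M_\rho=\{r\le\rho\}$ and
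$N=\nabla t/|\nabla t|$. The outward normal $\nu$ of $M_\rho$ is $N$ on $T_\rho$
and $-N$ on $\partial M$.

Let $\partial_x,\partial_y$ be a parallel orthonormal frame of $\T^2$. The
Gram--Schmidt process turns $(r^{-1}\partial_x,r^{-1}\partial_y,\partial_t)$ into
a global $g$-orthonormal frame $(e_1,e_2,e_3)$ with $e_3=N$. We use the spin
structure defined by this frame, so a spinor is a map $\psi:M\to\mathbb C^2$. Let
$\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and
$\sigma(X)=\sum_j\langle X,e_j\rangle\sigma_j$. These matrices are Hermitian, and
$\sigma(X)\sigma(Y)+\sigma(Y)\sigma(X)=2\langle X,Y\rangle$. The spin connection
\begin{equation}\label{conn}
 \nabla_X\psi=X(\psi)-\tfrac14\sum_{j,k}\langle\nabla_Xe_j,e_k\rangle\sigma_j\sigma_k\psi
\end{equation}
is metric and makes $\sigma$ parallel. Set
\[
 D=\sum_j\sigma_j\nabla_{e_j},\qquad L=D-\tfrac\kappa2 .
\]
Thus $D$ is $\sqrt{-1}$ times the usual Dirac operator. It is formally
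skew-adjoint, and the Lichnerowicz formula \cite[Theorem II.8.8]{LM} reads
$-D^2=\nabla^*\nabla+\frac14R_g$. The real vector field $J_\psi$ defined by
$\langle J_\psi,X\rangle=\langle\sigma(X)\psi,\psi\rangle$ satisfies
\begin{equation}\label{J}
 |J_\psi|\le|\psi|^2,\qquad \Div J_\psi=2\operatorname{Re}\langle D\psi,\psi\rangle .
\end{equation}
The two squares mentioned above are
\[
 P(\psi)=\sum_j\big|\nabla_{e_j}\psi-\tfrac\lambda2e_j(\tau)\psi-\tfrac12\sigma_j\psi\big|^2
 +\tfrac\lambda4\big|\sigma(\nabla\tau)\psi-\psi\big|^2 .
\]

\begin{proposition}\label{identity}
If $\psi$ is smooth and $\sigma(N)\psi=\psi$ on $\partial M_\rho$, then
\begin{align*}
 \int_{M_\rho}\big(|L\psi|^2-P(\psi)\big)
 ={}&\frac12\int_{M_\rho}\big(-\gamma u^{-1}\Delta u+\tfrac12R_g
      +\tfrac12\kappa(\kappa-1)\big)|\psi|^2\\
 &+\frac12\int_{\partial M}\big(H+\gamma u^{-1}u_\nu+(\kappa-1)\big)|\psi|^2\\
 &+\frac12\int_{T_\rho}\big(H+\gamma u^{-1}u_\nu-(\kappa-1)\big)|\psi|^2 .
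\end{align*}
\end{proposition}

\begin{proof}
We begin with the standard boundary computation. On $\partial M_\rho$ let
$B=\sigma_1\nabla_{e_1}+\sigma_2\nabla_{e_2}$. Applying $B$ to
$\sigma(\nu)\psi=\pm\psi$ gives $H\psi-\sigma(\nu)B\psi=\pm B\psi$. Pairing with
$\psi$, we get $\langle\sigma(\nu)B\psi,\psi\rangle=\frac12H|\psi|^2$. Since
$\sigma(\nu)D-\nabla_\nu=\sigma(\nu)B$, the Lichnerowicz formula integrates to
\begin{equation}\label{lich}
 \int_{M_\rho}\big(|D\psi|^2-|\nabla\psi|^2\big)
 =\frac14\int_{M_\rho}R_g|\psi|^2+\frac12\int_{\partial M_\rho}H|\psi|^2 .
\end{equation}

By \eqref{J}, the first term of $P(\psi)$ expands to
\[
 |\nabla\psi|^2+\tfrac14\big(\lambda^2|\nabla\tau|^2+3\big)|\psi|^2
 -\tfrac\lambda2\langle\nabla\tau,\nabla|\psi|^2\rangle
 -\tfrac12\Div J_\psi+\tfrac\lambda2\langle\nabla\tau,J_\psi\rangle ,
\]
and the second to
$\frac\lambda4(|\nabla\tau|^2+1)|\psi|^2-\frac\lambda2\langle\nabla\tau,J_\psi\rangle$.
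Adding them and using \eqref{tau}, and then expanding $|L\psi|^2$, we find
\begin{align*}
 P(\psi)&=|\nabla\psi|^2+\big(\tfrac\gamma2u^{-1}\Delta u+\tfrac\kappa4\big)|\psi|^2
   -\tfrac12\Div\big(\gamma|\psi|^2u^{-1}\nabla u+J_\psi\big),\\
 |L\psi|^2&=|D\psi|^2+\tfrac{\kappa^2}4|\psi|^2-\tfrac\kappa2\Div J_\psi .
\end{align*}
Subtract and integrate. The claim follows from \eqref{lich} and the divergence
theorem, because $\langle J_\psi,\nu\rangle$ equals $|\psi|^2$ on $T_\rho$ and
$-|\psi|^2$ on $\partial M$.
\end{proof}

\section{Cuspidal rigidity}\label{sec rigidity}

On the model cusp $\tau=t$, and therefore
\begin{equation}\label{hess}
 |\nabla\tau|=1,\qquad \nabla^2\tau=g-d\tau^2 .
\end{equation}
In general, \eqref{u} only says that
\begin{equation}\label{q}
 q:=\tau-t=a^{-1}\zeta r^{-\kappa}+o(r^{-\kappa}).
\end{equation}
The next lemma is needed only because we do not differentiate this expansion.

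\begin{lemma}\label{grad}
If \eqref{hess} holds, then $|\nabla q|=o(r^{-\kappa/2})$.
\end{lemma}

\begin{proof}
By \eqref{g}, $\nabla^2t=g-dt^2+O(r^{-\kappa})$. As $\nabla\tau$ and $\nabla t$
are bounded, $|\nabla^2q|\le C(|\nabla q|+r^{-\kappa})=O(1)$. Taylor's formula
along geodesics of length $\ell\le1$ gives
$|\nabla q|\le C\ell^{-1}r^{-\kappa}+\ell\sup|\nabla^2q|$, the supremum being
over a unit ball. The choice $\ell=r^{-\kappa/2}$ shows that $\nabla q$, and hence
$\nabla^2q$, is $O(r^{-\kappa/2})$. The choice $\ell=r^{-\kappa/4}$ then gives
$|\nabla q|=O(r^{-3\kappa/4})$.
\end{proof}

\begin{proposition}\label{rigid}
Let $\psi\not\equiv0$ belong to $H^1(M_\rho)$ for all $\rho$, with $P(\psi)=0$ in
$M$ and $\sigma(N)\psi=\psi$ on $\partial M$. Then $(M,g,u)$ is isometric to
$([r_0,\infty)\times\T^2,b,r^a)$ for some $r_0>0$.
\end{proposition}

\begin{proof}
The spinor $\phi=e^{-\lambda\tau/2}\psi$ satisfies
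\[
 \nabla_X\phi=\tfrac12\sigma(X)\phi,\qquad \sigma(\nabla\tau)\phi=\phi .
\]
By the first equation $\phi$ is smooth, and it has no zeros because it solves a
linear ODE along every curve. Since $|\sigma(X)\phi|=|X||\phi|$, the second
equation gives $|\nabla\tau|=1$ in $M$ and $\nabla\tau=N$ on $\partial M$.
Differentiating the second equation with the help of the first, we obtain
\[
 0=\sigma(\nabla_X\nabla\tau)\phi+\tfrac12\sigma(\nabla\tau)\sigma(X)\phi-\tfrac12\sigma(X)\phi
  =\sigma\big(\nabla_X\nabla\tau+X(\tau)\nabla\tau-X\big)\phi .
\]
This proves \eqref{hess}.

The function $\tau$ is proper by \eqref{q}. It equals a constant $\tau_0$ on
$\partial M$, where its gradient points inward. So the flow of the unit field
$\nabla\tau$ identifies $M$ with $[\tau_0,\infty)\times\partial M$, and
\eqref{hess} integrates to $g=d\tau^2+e^{2\tau}h$ for a metric $h$ on
$\partial M$. Also $u=e^{a\tau}$ by definition.

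To identify $h$, let $\pi_\rho:\T^2\cong T_\rho\to\partial M$ be the projection
along the flow. By \eqref{g}, \eqref{q} and Lemma \ref{grad},
\[
 \pi_\rho^*h=e^{-2\tau}(g-dq^2)|_{T_\rho}\longrightarrow g_{\T^2}
 \quad\text{uniformly as }\rho\to\infty .
\]
For large $\rho$, the homotopy equivalence $\pi_\rho$ is thus a covering map,
hence a diffeomorphism, and its bi-Lipschitz constant tends to $1$. By the
Arzel\`a--Ascoli theorem, a subsequence converges to an isometry
$(\T^2,g_{\T^2})\to(\partial M,h)$. Now take $e^\tau$ as the radial coordinate.
\end{proof}

\section{The spectral positive mass theorem}\label{sec pmt}

Let $\mathcal C$ be the space of smooth compactly supported spinors $\eta$ with
$\sigma(N)\eta=\eta$ on $\partial M$, and let $\|\cdot\|$ be the norm of
$L^2(M)$. We use the following case of elliptic regularity up to the boundary:
\emph{an $L^2$ spinor orthogonal to $L(\mathcal C)$ is smooth on $M$, including
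$\partial M$.} See \cite[Theorems 7.17 and 7.20]{BB} and \cite[Section 4]{BB2}.
The boundary condition is elliptic because the boundary symbol
$\sigma(N)\sigma(X)$, for $0\ne X\perp N$, interchanges the two eigenspaces of
$\sigma(N)$.

The first lemma is the usual energy argument for symmetric positive systems
\cite{Fr}. It involves no curvature assumption.

\begin{lemma}\label{dense}
We have $\|L\eta\|\ge\frac\kappa2\|\eta\|$ for $\eta\in\mathcal C$, and
$L(\mathcal C)$ is dense in $L^2(M)$.
\end{lemma}

\begin{proof}
By \eqref{J},
$\operatorname{Re}\int_M\langle L\eta,\eta\rangle
=-\frac12\int_{\partial M}|\eta|^2-\frac\kappa2\|\eta\|^2$, which gives the
inequality. Let $\xi\in L^2(M)$ be orthogonal to $L(\mathcal C)$. Then $\xi$ is
smooth, and for all $\eta\in\mathcal C$,
\[
 0=\int_M\langle L\eta,\xi\rangle
 =-\int_M\langle\eta,D\xi+\tfrac\kappa2\xi\rangle-\int_{\partial M}\langle\eta,\xi\rangle .
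\]
Hence $D\xi=-\frac\kappa2\xi$ in $M$ and $\sigma(N)\xi=-\xi$ on $\partial M$.
Integrating $\Div J_\xi=-\kappa|\xi|^2$ gives
\[
 \kappa\int_{M_\rho}|\xi|^2+\int_{\partial M}|\xi|^2
 =-\int_{T_\rho}\langle J_\xi,N\rangle\le\int_{T_\rho}|\xi|^2 .
\]
Since $\xi\in L^2(M)$ and $|\nabla t|$ is bounded, the right hand side tends to
zero along some sequence $\rho\to\infty$. So $\xi=0$.
\end{proof}

Let $s\in\mathbb C^2$ be a constant unit vector with $\sigma_3s=s$, and put
$\psi_0=r^as$. Then $\sigma(N)\psi_0=\psi_0$ on all of $M$.

\begin{lemma}\label{test}
We have $L\psi_0\in L^2(M)$ and $\psi_0\notin L^2(M)$.
\end{lemma}

\begin{proof}
If $g=b$, the only nonzero derivatives of the frame are $\nabla_{e_i}e_3=e_i$ and
$\nabla_{e_i}e_i=-e_3$ for $i=1,2$. Then \eqref{conn} gives
$\nabla_{e_i}s=\frac12\sigma_is$ and $\nabla_{e_3}s=0$, so $Ds=s$. In general,
$g-b$ and its first derivatives are $O(r^{-\kappa})$, so the coefficients
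$\langle\nabla_{e_i}e_j,e_k\rangle$ change by $O(r^{-\kappa})$. Since
$a+1=\frac\kappa2$,
\[
 L\psi_0=r^a\big(a|\nabla t|s+Ds-\tfrac\kappa2s\big)=O(r^{a-\kappa}).
\]
The volume element is comparable to $r\,dr\,dx\,dy$. Both claims follow, because
$r|L\psi_0|^2=O(r^{-\kappa-1})$ and $r|\psi_0|^2=r^{\kappa-1}$.
\end{proof}

The mass is recovered from the spectral mean curvature of the tori $T_\rho$; cf.\
\cite[Lemma 4.3]{CCP}.

\begin{lemma}\label{mass}
Along some sequence $\rho\to\infty$,
\[
 \rho^{2a}\int_{T_\rho}\big(\kappa-1-H-\gamma u^{-1}u_\nu\big)\longrightarrow\frac E{4a}.
\]
\end{lemma}

\begin{proof}
If $Q=0$, then $N(t)=1$ and
$H=\frac12\partial_t\log\det\big(e^{2t}(g_{\T^2}+e^{-\kappa t}m)\big)$. The term
$Q$ changes both by $o(r^{-\kappa})$. As $\kappa-1=2+\lambda$ and
$\gamma u^{-1}u_\nu=\lambda N(t+q)$, we get
\[
 \kappa-1-H-\gamma u^{-1}u_\nu
 =\tfrac\kappa2r^{-\kappa}\tr_{g_{\T^2}}m-\lambda N(q)+o(r^{-\kappa}).
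\]
The area element of $T_r$ is $r^2\omega\,dx\,dy$ with $\omega=1+O(r^{-\kappa})$,
and $2a+2=\kappa$. With $Y=\omega N$, it therefore suffices to show that
\[
 e^{\kappa t}\int_{\T^2}Y(q)\,dx\,dy\longrightarrow-\frac\kappa a\int_{\T^2}\zeta\,dx\,dy
\]
along a sequence. This would be immediate if \eqref{q} could be differentiated.
Instead, note that in the coordinates $(t,x,y)$ we have $Y^t=1+O(r^{-\kappa})$
and $\sum_\alpha\partial_\alpha Y^\alpha=O(r^{-\kappa})$. Integration by parts
shows that the left hand side equals $G'-\kappa G+O(r^{-\kappa})$, where
\[
 G(t)=e^{\kappa t}\int_{\T^2}Y^tq\,dx\,dy\longrightarrow\frac1a\int_{\T^2}\zeta\,dx\,dy .
\]
Since $G$ converges, the mean value theorem gives $t_k\to\infty$ with
$G'(t_k)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{dense} and \ref{test}, there are $\eta_j\in\mathcal C$ such that
$\psi_j=\psi_0+\eta_j$ satisfies $\|L\psi_j\|\to0$. Fix $j$. For large $\rho$ we
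have $\psi_j=\psi_0$ on $T_\rho$, so Proposition \ref{identity} applies to
$\psi_j$, with $|\psi_j|^2=\rho^{2a}$ on $T_\rho$. The first two integrals on its
right hand side are nonnegative by \eqref{R} and \eqref{H}. Letting
$\rho\to\infty$ as in Lemma \ref{mass}, we obtain
\begin{equation}\label{final}
 0\le\int_MP(\psi_j)\le\|L\psi_j\|^2+\frac E{8a}.
\end{equation}
As $j\to\infty$, this gives $E\ge0$.

Suppose that $E=0$. By the inequality in Lemma \ref{dense}, $\eta_j$ converges in
$L^2(M)$ to some $\eta$. The spinor $\psi=\psi_0+\eta$ is not zero, because
$\psi_0\notin L^2(M)$. By \eqref{final}, $\int_MP(\psi_j)\to0$, and the first
square in $P$ shows that $\psi_j\to\psi$ in $H^1(M_\rho)$ for every $\rho$. Thus
$P(\psi)=0$, and $\sigma(N)\psi=\psi$ on $\partial M$. Proposition \ref{rigid}
provides the required isometry.

Conversely, suppose that $(M,g,u)$ is isometric to the model, possibly in
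coordinates other than those defining $E$. Then \eqref{hess} holds, and Lemma
\ref{grad} gives $N(\tau)=1-\frac12|\nabla\tau-N|^2=1+o(r^{-\kappa})$. Hence
\[
 \Delta_{T_\rho}\tau=1+N(\tau)^2-HN(\tau)
 =\kappa-1-H-\gamma u^{-1}u_\nu+o(\rho^{-\kappa}).
\]
The left hand side has integral zero over $T_\rho$, so $E=0$ by Lemma \ref{mass}.
\end{proof}

\end{document}
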